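\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Type II blow-up rates of the Keller--Segel system\\ in the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study radially nonincreasing solutions of the parabolic--elliptic Keller--Segel system in $\R^N$ with finite mass. Their blow-up is always of type I when $3\le N\le 9$, whereas radial solutions that concentrate a steady state at a type II rate are known when $N\ge11$. For $N=10$, Hou, Qin, Song and Wang recently derived a sequence of type II rates formally and left their construction open.

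We prove that each of these rates is attained by a solution with smooth, compactly supported initial data. We also prove the converse: every type II solution in the above class blows up at one of these rates, with the regular steady state as its profile. The slowest rate is $C_*(T-t)^{-1}\exp\sqrt{|\log(T-t)|}$, and we identify the constant $C_*$, which does not depend on the solution.
\end{abstract}

\section{Introduction}
We consider the parabolic--elliptic Keller--Segel system
\begin{equation}\label{KS}
\begin{cases}
\partial_tu=\Delta u-\nabla\cdot(u\nabla\varphi),\quad -\Delta\varphi=u,& x\in\R^N,\ t>0,\\
u(x,0)=u_0(x),& x\in\R^N,
\end{cases}
\end{equation}
where $N\ge3$. Our standing assumption is
\begin{equation}\label{data}
0\le u_0\in L^1(\R^N)\cap L^\infty(\R^N),\quad u_0\not\equiv0,\quad u_0\text{ is radial and nonincreasing in }r=|x|.
\end{equation}
There is a unique maximal classical solution. It is positive and radially nonincreasing for $t>0$, and its mass is conserved. If its existence time $T$ is finite, then $\|u(t)\|_\infty\to\infty$ as $t\to T$ (see \cite{CS}). The blow-up is of \emph{type I} if $(T-t)\|u(t)\|_\infty$ stays bounded, and of \emph{type II} otherwise.

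Type I solutions are asymptotically self-similar in every dimension \cite{GMS,CS}. Whether type II blow-up occurs depends on $N$, as follows.

\begin{thm}[see \cite{MS11,CS,MS07,HQSW}]\label{known}
(i) If $3\le N\le9$ and \eqref{data} holds, every finite-time blow-up is of type I.

(ii) If $N\ge11$, then for each integer $\ell\ge2$ there is a nonnegative radial solution that concentrates a steady state at a scale of order $(T-t)^{\ell/\gamma}$, where $\gamma=\frac12\bigl(N-2-\sqrt{(N-2)(N-10)}\bigr)$. Its blow-up is of type II.
\end{thm}

Monotonicity cannot be dropped in (i), because collapsing rings exist for all $N\ge3$ \cite{CGMN23}. Part (ii) is due to Mizoguchi and Senba \cite{MS07}. Hou, Qin, Song and Wang \cite{HQSW} obtained sharp asymptotics and finite-codimensional stability in that range. They single out $N=10$ as the one dimension in which the rigorous construction is missing, and they predict, by a formal computation, the rates
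\[
\mathcal R_2(t)=\frac{\exp\sqrt{|\log(T-t)|}}{T-t},\qquad
\mathcal R_\ell(t)=\frac{|\log(T-t)|^{\frac{\ell}{2(\ell-2)}}}{(T-t)^{\ell/2}}\quad(\ell\ge3).
\]

From now on $N=10$. Let $U$ be the radial steady state with $U(0)=1$. By Lemma \ref{steady}, there are constants $A>0$ and $B\in\R$ such that
\begin{equation}\label{AB}
V(r):=r^{-8}\int_0^rU(\sigma)\sigma^9\,d\sigma=2-Ar^{-4}\bigl(\log r+B+o(1)\bigr)\quad\text{as }r\to\infty.
\end{equation}
Our main result shows that the predicted rates occur and that there are no others.

\begin{thm}\label{main}
Let $N=10$.

(i) Assume \eqref{data}, and suppose that $u$ undergoes type II blow-up at a time $T<\infty$. Then there are an integer $\ell\ge2$ and a constant $C>0$ such that
\begin{equation}\label{rate}
\|u(t)\|_\infty=(C+o(1))\,\mathcal R_\ell(t)\quad\text{as }t\to T.
\end{equation}
If $\ell=2$, then $C=\frac14e^{2+\gamma_E-2B}$, where $\gamma_E$ is Euler's constant.

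(ii) For every integer $\ell\ge2$ there is $u_0\in C_c^\infty(\R^{10})$ satisfying \eqref{data} whose solution blows up in finite time and satisfies \eqref{rate}.
\end{thm}

\begin{remark}
Part (ii) solves the problem left open in \cite{HQSW}. Part (i) needs no closeness to a reference solution, and we know of no earlier classification of type II rates for \eqref{KS} in any dimension $N\ge10$. The rate $\mathcal R_2$ and its constant resemble the planar law of \cite{CGMN22}. We do not study the stability of these solutions.
\end{remark}

For the equation $u_t=\Delta u+u^p$ above the Joseph--Lundgren exponent, type II solutions were found by Herrero and Vel\'azquez \cite{HV}. Their rates were classified, under nonresonance conditions, by Matano \cite{Ma} and Mizoguchi \cite{Mi}. Seki \cite{Se} constructed solutions at the Joseph--Lundgren exponent itself. In our problem two degeneracies occur together: the singular steady state $16r^{-2}$ is critical for Hardy's inequality, and the mode $\ell=2$ is neutral.

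The integer $\ell$ is determined by the shape of the solution in the parabolic region. Let $\Lambda_j$ be the Laguerre polynomial of degree $j$, with $\Lambda_j(0)=1$.

\begin{thm}\label{shape}
In the setting of Theorem \ref{main}(i), put $\mu(t)=\|u(t)\|_\infty^{-1/2}$. Then $\mu^2u(\mu x,t)\to U(x)$ uniformly in $\R^{10}$ as $t\to T$. Moreover,
\[
r^{-8}\int_0^ru(\sigma,t)\sigma^9\,d\sigma
=2-\frac{A\mu^4}{r^4}\,\log\frac{\sqrt{T-t}}{\mu}\,\Bigl[\Lambda_\ell\Bigl(\frac{r^2}{4(T-t)}\Bigr)+o(1)\Bigr],
\]
uniformly for $r/\sqrt{T-t}$ in compact subsets of $(0,\infty)$.
\end{thm}

The proofs start from an idea of Kumagai \cite{Ku}. That paper determines grow-up rates for an exponential heat equation in the ten-dimensional ball and justifies a formal result of Galaktionov and King \cite{GK}. After the distance to the singular steady state is multiplied by $r^4$, the linearized problem becomes planar. Seen from outside, the core acts as a point sink. The outer solution is then an eigenfunction plus a logarithmic term, whose coefficient is fixed by a solvability condition.

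In \cite{Ku} this two-term expression is turned into sub- and supersolutions, which works because the eigenfunction is positive. Here it has $\ell\ge2$ zeros. We therefore use the two-term expression as a \emph{test function}, and use barriers only near the origin. Testing with the planar Green function also bounds the nonlinear term a priori, whatever the sign of the solution. This bound is what makes a classification possible.

Some other steps adapt known arguments. The heat kernel test in Lemma \ref{kernel} is of Fujita type (compare \cite{BZ}). The separation of modes follows \cite{FK}, and the topological selection of initial data follows \cite{HV}. The non-oscillation argument at the origin is from \cite{GMS}. Bounding a blow-up rate by counting intersections with constructed solutions is an idea of \cite{Mi}.

Section 2 contains the reduction to the plane, the steady states and the logarithmic test function. Section 3 derives the rate for solutions that approach the singular steady state at most exponentially fast in similarity variables. Section 4 constructs such solutions and shows that every type II solution is one of them. A local regularity lemma is proved in the appendix.

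\section{Preliminaries}
All solutions below satisfy \eqref{data}. We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

\subsection{Reduction to the plane}
Set
\[
m=\int_0^ru\,\sigma^9d\sigma,\qquad w=r^{-10}m,\qquad v=r^2w,\qquad \psi=r^4(2-v).
\]
Then $m_r\ge0$ and $w_r\le0$. Hence $u\le10w$, $\|u\|_\infty=10w(0,t)$ and $-8v\le rv_r\le2v$. Direct computation gives
\begin{gather}
w_t=w_{rr}+\frac{11}rw_r+(10w+rw_r)w,\qquad m_t=m_{rr}-\frac{9-v}rm_r,\label{wm}\\
\psi_t=\Delta\psi-\cN(\psi),\qquad
\cN(\psi):=\frac{\psi(r\psi_r+4\psi)}{r^6}=\frac1r\Bigl(\frac{\psi^2}{2r^4}\Bigr)_r+\frac{6\psi^2}{r^6}.\label{psi}
\end{gather}
From here on, $\Delta$ is the Laplacian of $\R^2$. Note that $\psi=O(r^4)$ at the origin. Comparison principles are applied to $w$, viewed as a radial function on $\R^{12}$. For the maximum principle and for interior estimates, we read \eqref{psi} as the linear equation
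\begin{equation}\label{lin}
\psi_t=\psi_{rr}+\frac{v-1}r\psi_r-\frac{4(2-v)}{r^2}\psi.
\end{equation}

The similarity variables are
\[
y=\frac r{\sqrt{T-t}},\quad s=-\log(T-t),\quad W=(T-t)w,\quad z=(T-t)^{-2}\psi.
\]
Here $T$ is the blow-up time, except in Lemma \ref{step} and Subsection 4.1, where it is a given number. We keep the letter $v$ for $y^2W=2-y^{-4}z$. Then
\[
z_s=(\cL+2)z-\cN(z),\qquad \cL=\partial_y^2+\Bigl(\frac1y-\frac y2\Bigr)\partial_y.
\]
Let $\ip\cdot\cdot$ and $\|\cdot\|$ refer to $L^2(d\varrho)$, where $d\varrho=\frac12ye^{-y^2/4}dy$. The functions $e_j(y)=\Lambda_j(y^2/4)$ form an orthonormal basis. They satisfy $\cL e_j=-je_j$ and $e_j(0)=1$, and $e_j$ has $j$ simple positive zeros. We recall that $\|yf\|\le C(\|f\|+\|f'\|)$. Write
\[
h(s)=\|z\|,\qquad a_j(s)=\ip z{e_j},\qquad b_k(s)=\Bigl\|z-\sum_{j\le k}a_je_j\Bigr\|.
\]
Let $g=P_1+P_2\log y$, where $P_1,P_2$ are even polynomials. Since $z=O(y^4)$, integration by parts produces no term at the origin, and
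\begin{equation}\label{test}
\begin{gathered}
\frac d{ds}\ip zg=\ip z{(\cL+2)g}-\ip{\cN(z)}g,\\
\ip{\cN(z)}g=\int\frac{z^2}{y^6}\Bigl(6g-\frac y2g'+\frac{y^2}4g\Bigr)d\varrho.
\end{gathered}
\end{equation}
If $v\le C_0(1+y^2)$, then H\"older's inequality gives, for $\eta>0$ and $n\in\R$,
\begin{equation}\label{tail}
\int_{y\ge\eta}z^2y^n\,d\varrho\le h^{3/2}\Bigl(\int_{y\ge\eta}z^2y^{4n}d\varrho\Bigr)^{1/4}\le Ch^{3/2}.
\end{equation}

\begin{lem}\label{kernel}
Let $u$ exist on $[0,T)$, and let $G_\sigma$ be the heat kernel of $\R^2$. Then
\begin{equation}\label{pos}
\int_{\R^2}\psi(t)G_\sigma\,dx\ge0\quad\text{for }0<\sigma\le T-t.
\end{equation}
There is a universal constant $C_0\ge2$ with $v\le C_0(1+y^2)$. For every $R\ge1$,
\begin{equation}\label{point}
|z(y,s)|+|yz_y(y,s)|\le C_R\,h(s')\quad\text{if }y\le R\text{ and }1\le s-s'\le3.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{psi}, $\int\cN(\psi)G_\sigma=\int\psi^2r^{-6}(6+r^2/4\sigma)G_\sigma\ge0$. So $\int\psi(t)G_{t_0-t}$ is nonincreasing in $t<t_0$. If $t_0<T$, it tends to $\psi(0,t_0)=0$ as $t\to t_0$. This proves \eqref{pos}.

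For $r\le\sqrt{T-t}$, take $\sigma=r^2$ in \eqref{pos}. Since $v\ge2^{-8}v(r,t)$ on $[r,2r]$, we get $v(r,t)\le C_0$. The monotonicity of $W$ then gives the bound for $y\ge1$.

Kato's inequality gives $\partial_t\psi_+\le\Delta\psi_+-\cN(\psi_+)$, so $\int\psi_+(t)G_{t_0-t}$ is also nonincreasing. Let $t',t''$ correspond to $s',s''$ with $s''-s'\ge\frac12$, and let $\sigma\le T-t''$. Then $G_{\sigma+t''-t'}\le CG_{T-t'}$. By \eqref{pos},
\[
\int|\psi(t'')|G_\sigma\le2\int\psi_+(t'')G_\sigma\le2\int\psi_+(t')G_{\sigma+t''-t'}\le C(T-t')^2h(s').
\]
Given $(r,t)$ with $y\le R$, take $\sigma=\min\{r^2,T-t\}$. The last estimate bounds the mean of $|\psi|$ on $(r/2,2r)\times(t-\sigma/4,t)$ by $C_R(T-t)^2h(s')$. After rescaling this cylinder, the coefficients of \eqref{lin} are bounded in terms of $R$. Interior estimates give \eqref{point}.
\end{proof}

\subsection{Steady states and intersection numbers}
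Written for $v$, the equations for steady states ($\iota=0$) and for self-similar profiles ($\iota=1$) are
\begin{equation}\label{ode}
\Phi''+\Bigl(\frac{7+\Phi}y-\frac{\iota y}2\Bigr)\Phi'+\frac{8\Phi(\Phi-2)}{y^2}=0.
\end{equation}
For each $\alpha>0$ there is a unique local solution such that $\Phi/y^2$ is smooth and equals $\alpha$ at $0$. We call it \emph{regular}.

\begin{lem}\label{origin}
Let $\Phi\ge0$ be a bounded solution of \eqref{ode} on $(0,y_0]$. Then $\Phi\equiv2$ or $\Phi=O(y^2)$. If $\iota=0$, then $\Phi$ is $0$, $2$ or $V(\cdot/\lambda)$ for some $\lambda>0$.
\end{lem}
\begin{proof}
With dots denoting derivatives in $\log y$,
\[
\ddot\Phi+(6+\Phi-\iota y^2/2)\dot\Phi+8\Phi(\Phi-2)=0.
\]
As $\Phi$ is bounded, so are $\dot\Phi$ and $\ddot\Phi$. The energy $E=\frac12\dot\Phi^2+\frac83\Phi^3-8\Phi^2$ satisfies $\dot E\le-\dot\Phi^2$ for $y\le1$. Hence, as $y\to0$, $\dot\Phi\to0$ and $\Phi$ tends to $0$ or $2$.

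If the limit is $2$, then $E$ starts from its minimum over $\{\Phi\ge0\}$ and cannot increase, so $\Phi\equiv2$. The point $0$ is a saddle with exponents $2$ and $-8$, and the term $y^2\dot\Phi$ is an integrable perturbation. A solution tending to $0$ is therefore $O(y^2)$. For $\iota=0$ it lies on the one-dimensional unstable manifold, whose positive branch is $V(\cdot/\lambda)$.
\end{proof}

Put $\Psi(\xi)=\xi^4(2-V(\xi))$ and $Z=4\Psi-\xi\Psi'=\xi^5V'$. The linearization of $\Delta-\cN$ at $\Psi$ is
\[
\cH=\partial_\xi^2+\frac{V-1}\xi\partial_\xi-\frac{\xi\Psi'+8\Psi}{\xi^6}.
\]

\begin{lem}\label{steady}
The functions $\Psi,\Psi',Z,Z'$ are positive on $(0,\infty)$. As $\xi\to\infty$, we have $\Psi=A(\log\xi+B)+O(\xi^{-3})$ and $\xi\Psi'=A+O(\xi^{-3})$, where
\begin{equation}\label{moments}
6\int_0^\infty\frac{\Psi^2}{\xi^5}d\xi=A,\qquad\int_0^\infty\frac{\Psi^2}{\xi^5}\Bigl(6\log\xi-\frac12\Bigr)d\xi=-AB.
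\end{equation}
There are $c_0>0$ and $C_1\ge1$ such that $\cH(\xi^2Z)\ge c_0Z$ and $|4Z-\xi Z'|\le C_1Z$.
\end{lem}
\begin{proof}
We have $U=e^\varphi$, where $\varphi$ is the global radial solution of the Gelfand equation with $\varphi(0)=0$. So $V$ is global and positive. Integrating $\Delta\Psi=\cN(\Psi)$ gives
\[
\xi\Psi'=\frac{\Psi^2}{2\xi^4}+6\int_0^\xi\Psi^2\sigma^{-5}d\sigma,
\]
so $\Psi'>0$ and $\Psi>0$. By scaling, $\cH Z=0$, and $Z\sim\xi^6/5$ at $0$. The zeroth-order coefficient of $\cH$ is negative, so $Z'$ cannot have a first positive zero. Thus $V$ increases, and its limit must be $2$.

Now $\ddot\Psi=(2-V)(\dot\Psi+4\Psi)$ with $2-V\to0$, which gives $\Psi+\dot\Psi=O(\xi^{1/2})$. Hence $\ddot\Psi=O(\xi^{-3})$. The expansions and the first identity in \eqref{moments} follow. For the second identity, multiply $\Delta\Psi=\cN(\Psi)$ by $\xi\log\xi$ and integrate by parts.

Finally, $\cH(\xi^2Z)=2VZ+4\xi Z'$. The positive function $\xi Z'/Z$ tends to $6$ at $0$ and to $0$ at infinity, where $V\to2$. This gives the last two bounds.
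\end{proof}

Since $V$ increases to $2$ and $V\sim\xi^2/10$ at $0$, we have the following at any fixed time:
\begin{equation}\label{below}
\text{if }v<2\text{ on }(0,R],\text{ then }v\le V(\cdot/\lambda)\text{ on }(0,R]\text{ for all small }\lambda.
\end{equation}

We use two facts about linear parabolic equations with smooth coefficients.
\begin{itemize}
\item[(Z1)] Take a solution on an interval, or a radial solution in a ball, that does not vanish on the lateral boundary. After the initial time its number of zeros is finite and nonincreasing. This number drops whenever there is a multiple zero, and a zero at the center counts as multiple \cite{An,CP} (see also \cite[Section 52]{QS}).
\item[(Z2)] Let $f_n\to f$ in $C^1_{\rm loc}(J\times(t_1,t_2))$, where $J$ is an interval and $f$ solves such an equation. Suppose that every $f_n(\cdot,t)$ has only simple zeros. Then, for each $t$, either $f(\cdot,t)\equiv0$ or $f(\cdot,t)$ has only simple zeros \cite[Lemma 2.6]{DM}.
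\end{itemize}

\subsection{Definition and properties of the logarithmic test function}
For $\ell\ge2$, define
\[
q=-\sum_{j<\ell}\frac{e_j}{\ell-j},\qquad\cG=-e_\ell\log y+q,\qquad g_\ell=\ip{e_\ell}\cG.
\]
The identity $\Lambda_\ell'=-\sum_{j<\ell}\Lambda_j$ gives $(\cL+\ell)q=2e_\ell'/y$. Since $\cL\log y=-\frac12$, we get $(\cL+\ell)\cG=\frac12e_\ell$ for $y>0$. By \eqref{test},
\begin{equation}\label{green}
\frac d{ds}\ip z\cG=(2-\ell)\ip z\cG+\frac12a_\ell-\ip{\cN(z)}\cG.
\end{equation}
For $\ell=2$ we use $\Lambda_2^2=1-4x+5x^2-2x^3+\frac14x^4$ and $\int_0^\infty x^ke^{-x}\log x\,dx=k!\,(\sum_{i=1}^k i^{-1}-\gamma_E)$. They give $\int_0^\infty\Lambda_2^2e^{-x}\log x\,dx=\frac32-\gamma_E$. Hence, for $\ell=2$,
\begin{equation}\label{const}
q(0)=-\frac32,\qquad g_2=-\frac34+\frac{\gamma_E}2-\log2.
\end{equation}

\section{Blow-up rate}
The aim of this section is the following result.

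\begin{thm}\label{cond}
Suppose that $u$ exists on $[0,T)$ and that, for some $K>0$,
\begin{equation}\label{tame}
\lim_{s\to\infty}h(s)=0,\qquad\limsup_{\mathbb N\ni n\to\infty}e^{Kn}h(n)>0.
\end{equation}
Then the conclusions of Theorems \ref{main}(i) and \ref{shape} hold, with $\ell$ given by Proposition \ref{outer}.
\end{thm}

\subsection{Outer behavior}
We first show that the nonlinear term is negligible over a unit time interval. The next lemma does not use \eqref{tame}.

\begin{lem}\label{step}
Fix $k\ge0$, $C_0\ge 2$, $\eta\in(0,1]$ and $\theta>0$. There is $H_0>0$ with the following property. Suppose that $h(s_1)\le H\le H_0$, and that on an interval $J=[s_1,s_2]$ of length at most $1$ the solution exists and satisfies
\[
v\le C_0(1+y^2),\qquad z\ge-C_0H\ \text{ for }y\le\eta.
\]
Then $\int_J\|z_y\|^2ds\le CH^2$, and for $s=s_1+\tau\in J$,
\[
|a_j(s)-e^{(2-j)\tau}a_j(s_1)|\le\theta H\quad(j\le k),\qquad b_k(s)\le e^{(1-k)\tau}b_k(s_1)+\theta H.
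\]
\end{lem}
\begin{proof}
Let $J'$ be the largest initial subinterval of $J$ on which $h\le10H$. All $o(\cdot)$ terms refer to $H\to0$. Put $F=\int_{y\le1}z^2y^{-6}d\varrho$.

For $g=-\log y$, the bracket in \eqref{test} equals $(6+y^2/4)\log(1/y)+\frac12$. The region $y\ge1$ contributes $O(h^2)$. Integrating \eqref{test} in time therefore gives
\[
\int_{J'}\int_{y\le1}\frac{z^2}{y^6}\log\frac1y\,d\varrho\,ds\le CH.
\]
Splitting $F$ at $y=H^{1/12}$, we obtain
\[
\int_{J'}F\,ds\le\frac{CH}{|\log H|}+CH^{3/2}=o(H).
\]
By \eqref{test} and \eqref{tail}, $\int_{J'}|\ip{\cN(z)}{e_j}|ds=o(H)$. This proves the estimate of $a_j$ on $J'$.

The nonincreasing function $W\ge0$ is close to $2y^{-2}$ in $L^2_{\rm loc}(0,\infty)$, and $2y^{-2}$ vanishes at infinity. Hence $|W-2y^{-2}|\le\omega$ on $[\eta,\infty)\times J'$, with $\omega=o(1)$. Equivalently, $|z|\le\omega y^6$ there. Integrating by parts, and treating $y\le\eta$ and $y\ge\eta$ separately, we get
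\[
-\ip{\cN(z)}z=-\int\frac{z^3}{y^6}\Bigl(\frac{16}3+\frac{y^2}6\Bigr)d\varrho\le CHF+C\omega\bigl(h^2+\|z_y\|^2\bigr).
\]
Insert this in $\frac12(h^2)'+\|z_y\|^2=2h^2-\ip{\cN(z)}z$. We find $h\le(e^2+o(1))H$, so $J'=J$. We also find $\int_J\|z_y\|^2\le CH^2$. Finally,
\[
\frac12(b_k^2)'\le(1-k)b_k^2-\ip{\cN(z)}z+\sum_{j\le k}a_j\ip{\cN(z)}{e_j},
\]
and the positive parts of the last two terms have integral $o(H^2)$.
\end{proof}

For the rest of this section we assume \eqref{tame}.

\begin{prop}\label{outer}
There is $\ell\ge2$ such that $a:=a_\ell$ is positive for large $s$, and as $s\to\infty$,
\[
\frac{z(\cdot,s)}{a(s)}\to e_\ell\ \text{ in }L^2(d\varrho)\cap C^1_{\rm loc}(0,\infty),\qquad\frac{a(s+\tau)}{a(s)}\to e^{(2-\ell)\tau}.
\]
The second limit is locally uniform in $\tau$. Moreover, $|z|+|yz_y|\le C_Ra(s)$ for $y\le R$ and large $s$.
\end{prop}
\begin{proof}
Write $h_n=h(n)>0$. For fixed $k$, put $X_n=(\sum_{j\le k}a_j(n)^2)^{1/2}$ and $Y_n=b_k(n)$. By Lemma \ref{kernel}, Lemma \ref{step} applies on $[n,n+1]$ with $H=h_n+h_{n-1}$. Thus
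\begin{equation}\label{XY}
X_{n+1}\ge e^{2-k}X_n-o(h_n+h_{n-1}),\qquad Y_{n+1}\le e^{1-k}Y_n+o(h_n+h_{n-1}).
\end{equation}

We first remove the delay. Take $k>K+2$ and $\delta>0$ with $6\delta<e^{2-k}-e^{1-k}$. Set $\widetilde Y_n=Y_n+\delta h_{n-1}$. For large $n$,
\[
X_{n+1}\ge e^{2-k}X_n-\delta(X_n+\widetilde Y_n),\qquad\widetilde Y_{n+1}\le e^{1-k}\widetilde Y_n+2\delta(X_n+\widetilde Y_n).
\]
So the inequality $\widetilde Y_n\le X_n$ persists once it holds at a large $n$. If it failed for all large $n$, we would have $h_n\le2\widetilde Y_n=O(e^{(2-k)n})$, contrary to \eqref{tame}. Hence it holds eventually, and $\delta h_{n-1}\le h_n$.

For every $k$, the errors in \eqref{XY} are now $o(X_n+Y_n)$. As long as $Y_n/X_n$ is below a fixed bound, we have $Y_{n+1}/X_{n+1}\le e^{-1}Y_n/X_n+o(1)$. So $Y_n/X_n$ tends either to $\infty$ or to $0$, and it tends to $0$ for $k>K+2$. Let $\ell$ be the least $k$ for which the limit is $0$. Then $\|z(n)-a_\ell(n)e_\ell\|=o(h_n)$. Lemma \ref{step} extends this to all large $s$ and gives the limit of $a(s+\tau)/a(s)$. Since $h\to0$, we have $\ell\ge2$.

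The pointwise bound, with $|a|$ in place of $a$, follows from \eqref{point}. Interior estimates then give convergence in $C^1_{\rm loc}$. Finally, choose $\sigma\in(0,1)$ so small that $\int e_\ell G_\sigma>0$. By \eqref{pos}, $\int zG_\sigma\ge0$, which forces $a>0$ for large $s$.
\end{proof}

We now define the scale of the core. Put
\[
\bar a(s)=\int_{s-1}^se^{(2-\ell)(s-\sigma)}a(\sigma)\,d\sigma.
\]
Then $\bar a/a\to1$ and $\bar a'/\bar a\to2-\ell$. For large $s$, define $L(s)\to\infty$, $\ep(s)$ and $\nu(t)$ by
\begin{equation}\label{scale}
ALe^{-4L}=\bar a,\qquad\ep=e^{-L},\qquad\nu=\ep\sqrt{T-t}.
\end{equation}
We have $L'\to(\ell-2)/4$ and $(T-t)\nu'/\nu\to-\ell/4$.

\subsection{Inner behavior}
Proposition \ref{outer} does not exclude that $v$ exceeds $2$ at scales $y\ll1$. We rule this out using the dissipation of the free energy.

\begin{lem}\label{sign}
There is $\eta_0>0$ such that $z>0$ on $(0,\eta_0]$ for all large $s$.
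\end{lem}
\begin{proof}
Take $\eta_0$ small, with $e_\ell\ge\frac12$ on $[0,2\eta_0]$. Then $z(\eta_0,s)>0$ for large $s$. By the maximum principle, it suffices to prove the claim at arbitrarily large times.

Let $s_n\to\infty$. Rescale and translate time so that $T=1$ and $s_n$ corresponds to $t=0$. Put $H=a(s_n)\to0$. Below, $C$ is independent of $n$ and $\eta_0$, and $n$ is large. For $0\le t\le\frac12$ and $r\le2$, Lemma \ref{kernel} and Proposition \ref{outer} give
\begin{equation}\label{basic}
|\psi|+|r\psi_r|\le C\min\{H,r^4\},\qquad\psi(\eta_0,t)\ge2^{-\ell-2}H.
\end{equation}

\emph{Step 1: a time with small dissipation.} Let $u_*=16r^{-2}$ and
\[
\mathcal E(t)=\int_0^\infty\chi(r)\Bigl[\Bigl(u\log\frac u{u_*}-u+u_*\Bigr)r^9-\frac{\psi^2}{2r}\Bigr]dr.
\]
We have $u/u_*-1=-(r\psi_r+4\psi)/(16r^4)$. Also $|x\log x-x+1-\frac12(x-1)^2|\le C|x-1|^3$ for $x\ge0$, and $\int_0^\infty\min\{H,r^4\}^3r^{-5}dr\le CH^2$. Therefore
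\[
\mathcal E=\int\chi\Bigl(\frac{r\psi_r^2}{32}+\frac{\psi\psi_r}4\Bigr)dr+O(H^2)=\frac1{32}\int\chi\psi_r^2\,r\,dr+O(H^2).
\]
So $\mathcal E\ge-CH^2$. By Lemma \ref{step}, $\mathcal E\le CH^2$ at some time in $[0,\frac18]$.

Using $m_t=m_r(u_r/u+v/r)$, we compute
\[
\mathcal E'=-\int\chi\frac{m_t^2}{m_r}dr-\int\chi'm_t\log\frac u{u_*}\,dr.
\]
The last integral is $O(H^2)$ by interior estimates. Moreover, $m_t=-r^4\psi_t$ and $m_r\le Cr^7$. Hence
\[
D(t):=\int_{1/8}^t\int_0^1\psi_t^2\,r\,dr\,dt'\le C_2H^2\quad\text{for }\tfrac18\le t\le\tfrac12.
\]
Let $t_*$ maximize $D(t)-16C_2H^2t$ on $[\frac18,\frac12]$. Then $t_*\le\frac3{16}$, and $D(t)-D(t_*)\le16C_2H^2(t-t_*)$ for $t_*\le t\le\frac12$. In $L^2((0,1),r\,dr)$ this gives
\begin{equation}\label{slow}
\|\psi_t(t_*)\|_{L^2}\le CH,\qquad\|\psi(t)-\psi(t_*)\|_{L^2}\le CH(t-t_*).
\end{equation}

\emph{Step 2: the core is close to a steady state.} At time $t_*$, put $f(r)=6\int_0^r\psi^2\sigma^{-5}d\sigma$ and $\lambda^4=f(1)\le CH$. Integrating \eqref{psi} and using \eqref{slow}, we get
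\begin{equation}\label{flux}
r\psi_r=\frac{\psi^2}{2r^4}+f(r)+O(Hr)\quad\text{for }r\le1.
\end{equation}
Since $f\le\min\{Cr^4,\lambda^4\}$, it follows that
\begin{equation}\label{logbound}
|\psi(r,t_*)|\le C\lambda^4\bigl(1+\log_+(r/\lambda)\bigr)+CHr.
\end{equation}
Evaluate this at $r=\eta_0$. For small $\eta_0$, \eqref{basic} yields $H\le C\lambda^4|\log\lambda|$. In particular, $H\lambda=o(\lambda^4)$.

Along a subsequence, $v(\lambda\xi,t_*+\lambda^2\tau)$ converges locally uniformly on $(0,\infty)\times[0,1]$ to a bounded solution $\tilde v\ge0$. By \eqref{slow}, the function $\psi$ changes by $O(H\lambda^2)=o(\lambda^5)$ in $L^2$ during this time. So $\tilde v$ is a steady state. The bounds \eqref{basic} and \eqref{logbound} show that no part of the integral $f(1)$ is lost at $\xi=0$ or at $\xi=\infty$. Thus $6\int_0^\infty(2-\tilde v)^2\xi^3d\xi=1$. This excludes $\tilde v\equiv0$ and $\tilde v\equiv2$. By Lemma \ref{origin}, $\tilde v$ is a rescaling of $V$.

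\emph{Step 3: positivity.} Fix $M$ such that $f(M\lambda)\ge\lambda^4/2$ for large $n$. By \eqref{flux},
\[
\psi(r,t_*)\ge\psi(M\lambda,t_*)+\frac{\lambda^4}2\log\frac r{M\lambda}-CHr\quad\text{on }[M\lambda,\eta_0].
\]
The right side is concave in $r$. It is positive at $M\lambda$ because $H\lambda=o(\lambda^4)$. It is positive at $\eta_0$, if $\eta_0$ is small, because $H\le C\lambda^4|\log\lambda|$. So $\psi(\cdot,t_*)>0$ on $[M\lambda,\eta_0]$. By Step 2, \eqref{basic} and the maximum principle, this persists up to time $t_*+\lambda^2$.

Fix $\delta>0$ with $\tilde v\le\frac12$ on $(0,\delta]$ and $\Theta\delta^2\le1$, where $\Theta$ is from Lemma \ref{reg}. That lemma, with $R=\delta\lambda$, gives $v\le1$ on $(0,\delta\lambda]$ at time $t_*+\Theta\delta^2\lambda^2$. On $[\delta\lambda,M\lambda]$ we have $v<2$ by Step 2. Hence $\psi>0$ on $(0,\eta_0]$ at that time.
\end{proof}

\begin{prop}\label{inner}
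For each $\theta\in(0,\frac12)$ there is $\eta>0$ such that, for all large $s$,
\[
V\Bigl(\frac y{(1+\theta)\ep}\Bigr)\le v(y,s)\le V\Bigl(\frac y{(1-\theta)\ep}\Bigr)\quad\text{for }0<y\le\eta.
\]
\end{prop}
\begin{proof}
We work in the region $r\le\eta\sqrt{T-t}$, $t\ge t_1$. Here $\eta\le\eta_0$ is small and $t_1$ is close to $T$. Write $\xi=r/\lambda$ and $\Psi_\lambda=\lambda^4\Psi(\xi)$, so that $\lambda\partial_\lambda\Psi_\lambda=\lambda^4Z(\xi)>0$. Put $\Sigma=(T-t)^2\bar a$. On the lateral boundary, for a constant $\kappa>0$ and $\lambda=\kappa\nu$, Proposition \ref{outer}, Lemma \ref{steady} and \eqref{scale} give
\begin{equation}\label{bdry}
\psi\sim e_\ell(\eta)\Sigma,\qquad\Psi_\lambda\sim\kappa^4\Sigma,\qquad\lambda^4Z(\xi)\sim4\kappa^4\Sigma\qquad\text{as }t\to T.
\end{equation}

\emph{Subsolution.} Take $\lambda(t)=\min\{\lambda_0,(1-\theta)\nu(t)\}$. This is nonincreasing, so $\Psi_\lambda$ is a subsolution of \eqref{psi}. If $e_\ell(\eta)>(1-\theta)^4$, then $\Psi_\lambda\le\psi$ on the lateral boundary. By Lemma \ref{sign} and \eqref{below}, the same holds at $t=t_1$ when $\lambda_0$ is small. Hence $\psi\ge\Psi_{(1-\theta)\nu}$ for $t$ near $T$.

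\emph{Supersolution.} Let $M=(2\ell+1)/c_0$, and assume $C_1M\eta^2\le\frac12$. Define
\[
\overline\psi=\Psi_\lambda-\zeta,\qquad\zeta=My^2\lambda^4Z(\xi),\qquad\lambda(t)=(1+\theta/2)\nu(t)+\lambda_0(T-t)^\ell.
\]
For every $\lambda_0>0$ we have $-\ell\le(T-t)\lambda'/\lambda<0$. The quantity
\[
\lambda\partial_\lambda\overline\psi=\lambda^4\bigl[Z-My^2(4Z-\xi Z')\bigr]
\]
lies between $\frac12\lambda^4Z$ and $\frac32\lambda^4Z$. Therefore $\overline\psi_t\ge-(2\ell+1)\lambda^4Z/(T-t)$. Since $\zeta\ge0$ and $\zeta_r\ge0$, we have $\cN(\zeta)\ge0$. As $\cN$ is quadratic,
\[
-\Delta\overline\psi+\cN(\overline\psi)=\frac{M\lambda^4}{T-t}\cH(\xi^2Z)+\cN(\zeta)\ge\frac{(2\ell+1)\lambda^4Z}{T-t}.
\]
So $\overline\psi$ is a supersolution.

Assume also that $(1+\theta/2)^4(1-4M\eta^2)>e_\ell(\eta)$. Since $\overline\psi$ increases with $\lambda$, \eqref{bdry} gives $\overline\psi\ge\psi$ on the lateral boundary, for every $\lambda_0$. Moreover,
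\[
2-r^{-4}\overline\psi=V(\xi)+My^2\xi V'(\xi)\le Cr^2/\lambda^2.
\]
As $w(\cdot,t_1)>0$, we get $\overline\psi\ge\psi$ at $t=t_1$ when $\lambda_0$ is large. Finally, $(T-t)^\ell=o(\nu)$. Hence $\psi\le\overline\psi\le\Psi_{(1+\theta)\nu}$ for $t$ near $T$.
\end{proof}

\subsection{Proof of Theorem \ref{cond}}
Divide the inequalities of Proposition \ref{inner} by $y^2$ and let $y\to0$. This gives
\begin{equation}\label{height}
\|u(t)\|_\infty\sim\nu^{-2}=(T-t)^{-1}e^{2L}.
\end{equation}
The same proposition gives $v(\nu\xi,t)\to V(\xi)$. Since $u$ is nonincreasing, this convergence of the masses, together with \eqref{height}, implies that $\nu^2u(\nu x,t)\to U(x)$ uniformly. With Proposition \ref{outer} and \eqref{scale}, we obtain the conclusions of Theorem \ref{shape}.

It remains to determine $L$. Set
\[
I(s)=\ip z{e_\ell-\cG/L}=a\Bigl(1-\frac{g_\ell+o(1)}L\Bigr).
\]
By \eqref{test} and \eqref{green},
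\[
I'=(2-\ell)I-\frac a{2L}-\frac1L\ip{\cN(z)}{Le_\ell-\cG}+\frac{L'}{L^2}\ip z\cG.
\]
Here $Le_\ell-\cG=e_\ell\log(y/\ep)-q$, so the large logarithm cancels at the scale of the core.

By \eqref{tail}, the region $y\ge\eta$ contributes $O(La^{3/2})=o(\ep^4)$ to $\ip{\cN(z)}{Le_\ell-\cG}$. In the region $y\le\eta$, put $y=\ep\xi$. By Proposition \ref{inner}, $\ep^{-4}z$ converges to $\Psi(\xi)$ and lies between $0$ and $C\Psi(\xi)$. Dominated convergence, \eqref{test} and \eqref{moments} give
\begin{align*}
\ep^{-4}\ip{\cN(z)}{Le_\ell-\cG}&\to\frac12\int_0^\infty\frac{\Psi^2}{\xi^5}\Bigl(6\log\xi-6q(0)-\frac12\Bigr)d\xi\\
&=-\frac A2\bigl(B+q(0)\bigr).
\end{align*}
Since $A\ep^4\sim a/L$, we arrive at
\begin{equation}\label{law}
\begin{gathered}
(\log I)'=2-\ell-\frac1{2L}+\frac{B+q(0)-g_\ell+2L'g_\ell+o(1)}{2L^2},\\
\log I=-4L+\log L+\log A+o(1).
\end{gathered}
\end{equation}

\emph{The case $\ell\ge3$.} We know that $4L\sim(\ell-2)s$. Integrating \eqref{law} once gives $4L=(\ell-2)s+O(\log s)$. Hence
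\[
(\log I)'=2-\ell-\frac2{(\ell-2)s}+O\Bigl(\frac{\log s}{s^2}\Bigr).
\]
Integrating again, we find $4L=(\ell-2)s+\frac\ell{\ell-2}\log s+\text{const}+o(1)$. By \eqref{height}, this is \eqref{rate}.

\emph{The case $\ell=2$.} Now $L'\to0$. By \eqref{const},
\[
\beta:=g_2-q(0)-B=\frac34+\frac{\gamma_E}2-\log2-B.
\]
Define $M(s)\to\infty$ by $\log I=-4M+\log M+\log A$. Then $M=L+o(1)$, and \eqref{law} becomes
\[
\Bigl(4-\frac1M\Bigr)M'=\frac1{2(M-\beta+o(1))},\quad\text{that is,}\quad\bigl(8M-8\beta-2+o(1)\bigr)M'=1.
\]
Thus $4M^2-(8\beta+2)M+o(M)=s$, and
\[
2L=\sqrt s+2\beta+\tfrac12+o(1)=\sqrt s+2+\gamma_E-2B-\log4+o(1).
\]
By \eqref{height}, this is \eqref{rate} with the stated constant.\qed

\section{Existence and classification}
\subsection{Proof of Theorem \ref{main}(ii)}
Fix $\ell\ge2$ and take $T=1$, so that $s=0$ at $t=0$. Fix $\eta\in(0,1)$ such that
\[
e_\ell\ge\tfrac34\quad\text{and}\quad6e_\ell-\tfrac y2e_\ell'+\tfrac{y^2}4e_\ell\ge4\qquad\text{on }[0,\eta].
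\]
We choose small parameters $\kappa$, $\delta$ and $a_*$, in this order.

For $p\in\R^\ell$ with $|p|\le2\kappa$, let $P=e_\ell+\sum_{j<\ell}p_je_j$. Define
\begin{gather*}
P_\delta(r)=\chi(r/\delta)P(0)+\bigl(1-\chi(r/\delta)\bigr)\chi(\delta r)P(r),\\
\widehat w=2(r^4+a_*P_\delta)^{-1/2},\qquad u_0=\chi(a_*r)\,(10\widehat w+r\widehat w_r).
\end{gather*}
On $[0,\delta]$ we have $10\widehat w+r\widehat w_r=16Q^{-1/2}+4a_*P(0)Q^{-3/2}$ with $Q=r^4+a_*P(0)$, and this is decreasing. On $[\delta,2/\delta]$ the same function is $C^1$-close to $16r^{-2}$, and for $r\ge2/\delta$ it equals $16r^{-2}$. So $u_0\in C_c^\infty$ satisfies \eqref{data}.

For $y\le1/a_*$,
\[
z(y,0)=2y^4\bigl(1-(1+a_*P_\delta y^{-4})^{-1/2}\bigr),
\]
and $0\le z(y,0)\le2y^4$ for larger $y$. Thus $z(\cdot,0)>0$ on $(0,\eta]$. As $a_*\to0$, we have $z(\cdot,0)/a_*\to P_\delta$ in $L^2(d\varrho)\cap C^3_{\rm loc}(0,\infty)$. Also $\|P_\delta-P\|\to0$ as $\delta\to0$. Both limits are uniform in $p$.

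Put $\mathbf p_n=(a_j(n)/a_\ell(n))_{j<\ell}$. We say that $(S_n)$ holds if the solution exists for $0\le s\le n$ and
\[
z>0\text{ on }(0,\eta]\times[0,n],\qquad0<a_\ell(n)\le2a_*,\qquad b_\ell(n)\le\kappa a_\ell(n).
\]
By the choice of the data, $(S_0)$ holds and $|\mathbf p_0-p|\le\kappa/2$.

\begin{lem}\label{induct}
Suppose that $(S_i)$ holds and $|\mathbf p_i|\le\kappa$ for all $i\le n$. Then $(S_{n+1})$ holds. Moreover, with $\mathbf D=\operatorname{diag}(e^{\ell-j})_{j<\ell}$ and some $c>0$ independent of $n$,
\[
|\mathbf p_{n+1}-\mathbf D\mathbf p_n|\le\frac\kappa2,\qquad e^{-\ell}\le\frac{a_\ell(n+1)}{a_\ell(n)}\le1-\frac c{|\log a_\ell(n)|}.
\]
\end{lem}
\begin{proof}
We argue by induction on $n$, and write $a=a_\ell(n)$. Let $J$ be the largest initial subinterval of $[n,n+1]$ on which the solution exists and $z(\eta,s)>0$. On $J$ we have $z>0$ for $y\le\eta$, by the maximum principle. Hence $v\le2+2y^2/\eta^2$ for all $y$.

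Apply Lemma \ref{step} on compact subintervals of $J$, with $k=\ell$, $H=2a$ and $\theta\ll\kappa$. For $s=n+\tau\in J$ it gives
\begin{equation}\label{narrow}
\|z(s)-ae^{(2-\ell)\tau}e_\ell\|\le C\kappa a,
\end{equation}
where $C$ depends only on $\ell$ and $\eta$. Parabolic estimates for \eqref{lin} give $|z_y|\le Ca$ on $[\eta/2,\eta]\times J$. Here we use the preceding step if $n\ge1$, and the $C^3$ bound of the data on $[\eta/4,2]$ if $n=0$. By interpolation,
\[
z(\eta,s)\ge\bigl(\tfrac34e^{2-\ell}-C\kappa^{2/3}\bigr)a\ge\tfrac12e^{2-\ell}a\quad\text{on }J.
\]
By \eqref{below} and comparison, $v\le V(r/\lambda)$ for $y\le\eta$ and $s\in J$, with some $\lambda>0$. So $u$ is bounded on $J$, and therefore $J=[n,n+1]$.

Lemma \ref{step} now yields the bounds on $\mathbf p_{n+1}$ and $b_\ell(n+1)$, and $|a_\ell(n+1)-e^{2-\ell}a|\le2\theta a$. This completes the proof for $\ell\ge3$.

For $\ell=2$ we still need the upper bound on $a_2(n+1)$. Integrating \eqref{green} and using \eqref{narrow}, we get
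\[
\int_J\ip{\cN(z)}\cG\,ds\ge\bigl(\tfrac12-C\kappa\bigr)a\ge\frac a4.
\]
Put $F=\int_{y\le\eta}z^2y^{-6}d\varrho$. Split the integral in \eqref{test} at $y=a$ and $y=\eta$. Using $0<z\le2y^4$ on the first piece and \eqref{tail} on the last, we find $\ip{\cN(z)}\cG\le C|\log a|F+Ca^{3/2}$. Hence $\int_JF\ge ca/|\log a|$. By the choice of $\eta$,
\[
a_2(n+1)-a=-\int_J\ip{\cN(z)}{e_2}\,ds\le-4\int_JF\,ds+Ca^{3/2}\le-\frac{ca}{|\log a|}.\qedhere
\]
\end{proof}

Let $\Omega_{-1}=\{|p|<2\kappa\}$ and $\Omega_n=\{p\in\Omega_{n-1}:|\mathbf p_n|<\kappa\}$. We claim that, for every $n\ge0$,
\[
\overline{\Omega_n}\subset\Omega_{n-1},\qquad|\mathbf p_n|=\kappa\text{ on }\partial\Omega_n,\qquad\deg(\mathbf p_n,\Omega_n,0)=1.
\]
For $n=0$ this follows from $|\mathbf p_0-p|\le\kappa/2$. Assume it up to $n$. By Lemma \ref{induct} and continuous dependence on the data, $\mathbf p_{n+1}$ is defined and continuous on $\overline{\Omega_n}$. On $\partial\Omega_n$ we have $|\mathbf D\mathbf p_n|\ge e\kappa$. So $|\mathbf p_{n+1}|>\kappa$ there, and $\mathbf p_{n+1}$ is homotopic to $\mathbf D\mathbf p_n$ without zeros on $\partial\Omega_n$. Since $\det\mathbf D>0$, excision proves the claim for $n+1$.

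The nested compact sets $\overline{\Omega_n}$ are therefore nonempty. For $p$ in their intersection, the solution exists on $[0,1)$. Lemma \ref{induct} gives $a_\ell(n)\to0$ and $a_\ell(n)\ge e^{-\ell n}a_\ell(0)$. With \eqref{narrow}, this proves \eqref{tame}. Since $h(n)\le2a_\ell(n)$, the index in Proposition \ref{outer} is the prescribed $\ell$. Theorem \ref{cond} shows that the solution blows up at $T=1$ with the rate \eqref{rate}.\qed

\subsection{Proof of Theorems \ref{main}(i) and \ref{shape}}
Let $u$ undergo type II blow-up at time $T$. By Theorem \ref{cond}, it is enough to verify the two conditions in \eqref{tame}.

\begin{prop}\label{conv}
As $s\to\infty$, $v(y,s)\to2$ locally uniformly in $y>0$. Consequently $h(s)\to0$.
\end{prop}
\begin{proof}
\emph{Step 1: comparison with self-similar profiles.} Let $\Phi$ solve \eqref{ode} with $\iota=1$. Let $(y_-,y_+)$ be a maximal interval on which $0<\Phi<2C_0(1+y^2)$. At a finite positive endpoint, $\Phi$ extends smoothly and reaches one of these two bounds. So it differs from $v$ there at all times, by Lemma \ref{kernel}.

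Suppose that $y_+=\infty$. The function $\sigma=y\Phi'/\Phi$ satisfies
\[
y\sigma'=-\sigma^2+\Bigl(\frac{y^2}2-6-\Phi\Bigr)\sigma+8(2-\Phi).
\]
If $\Phi\le2$ and $\sigma\le-1$ at some $y\ge7$, then these inequalities persist and $y\sigma'\le-\sigma^2$. Then $\sigma$ blows up at a finite point, which is impossible. Hence $y\min\{\Phi,2\}$ is nondecreasing for large $y$. On the other hand, $v\le Cr^{-8}$ by conservation of mass. So $v<\Phi$ for large $y$, locally uniformly in $s$.

\emph{Step 2: $W(0,s)\to\infty$.} Let $\Phi$ be the regular solution with $\Phi/y^2\to\alpha>0$. By Step 1, (Z1) applies to $W-\Phi/y^2$ on $[0,y_+)$. So $W(0,s)\ne\alpha$ for all large $s$. Since $\alpha$ is arbitrary and $\limsup W(0,s)=\infty$, we get $W(0,s)\to\infty$.

\emph{Step 3: limits are stationary.} Let $s_n\to\infty$. Along a subsequence, $v(y,s_n+s)$ converges in $C^{2,1}_{\rm loc}((0,\infty)\times\R)$ to a solution $v^\infty$ with $0\le v^\infty\le C_0(1+y^2)$. At a zero of $v^\infty$ we have $v^\infty_s=0$.

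At any other point $(y_0,s_0)$, let $\Phi$ be the solution of \eqref{ode} tangent to $v^\infty(\cdot,s_0)$ at $y_0$, and take $(y_-,y_+)\ni y_0$ as in Step 1. If $y_-=0$, then $\Phi\equiv2$ or $\Phi=O(y^2)$ by Lemma \ref{origin}. In both cases Step 2 shows that, for large $s$, $v\ne\Phi$ for small $y>0$, locally uniformly in $s$. By (Z1), $v-\Phi$ has only simple zeros in $(y_-,y_+)$ for large $s$. By (Z2), $v^\infty(\cdot,s_0)=\Phi$ near $y_0$. Hence $v^\infty_s(y_0,s_0)=0$, and $v^\infty$ is stationary.

\emph{Step 4: the limit is $2$.} If not, then $v^\infty=O(y^2)$ by Lemma \ref{origin}. Let $t_n$ correspond to $s_n$. For a small fixed $\delta$, Lemma \ref{reg} applies with $t_0=t_n$ and $R=\delta\sqrt{T-t_n}$. It gives $W(0,s_n')\le3\delta^{-2}$ for some $s_n'\ge s_n$, contrary to Step 2. Finally, $h\to0$ by dominated convergence.
\end{proof}

\begin{prop}\label{nofast}
There is $K>0$ such that $\limsup_{n\to\infty}e^{Kn}h(n)>0$.
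\end{prop}
\begin{proof}
Suppose not. By \eqref{point}, $z=O(e^{-Ks})$ on bounded $y$-intervals, for every $K$.

Fix $r_0$ so large that two conditions hold. First, $v(r_0,t)<\frac18$ for all $t<T$, which is possible by conservation of mass. Second, the heat flow in $\R^{12}$ starting from the indicator function of $B_{2r_0}$ is at least $\frac12$ on $|x|=r_0$ up to time $T$. By (Z1), there is a time $t_0$ at which $v-2$ has finitely many zeros in $(0,r_0)$, all simple. Let $k$ be their number.

Take $\ell\ge k+2$, and let $u^{(\ell)}$ be the solution constructed in Subsection 4.1. Put
\[
\tilde u(x,t)=\lambda^2u^{(\ell)}\bigl(\lambda x,\,1-\lambda^2(T-t)\bigr).
\]
This solution blows up at $T$. By Proposition \ref{outer}, $\tilde v(\cdot,t_0)\to2$ in $C^1_{\rm loc}(0,\infty)$ as $\lambda\to0$.

Choose $r_1<r_0$ with $r_1^2w(0,t_0)<1$, and fix $\lambda$ small. Since $\tilde w$ is nonincreasing, at time $t_0$ we have $\tilde w\ge r_1^{-2}>w$ on $[0,r_1]$. Hence $\tilde w-w$ has exactly $k$ zeros in $[0,r_0]$ at that time.

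We also have $\tilde w(\cdot,t_0)\ge(2r_0)^{-2}$ on $B_{2r_0}$. By \eqref{wm}, $\tilde w$ is a supersolution of the heat equation in $\R^{12}$. So $\tilde v(r_0,t)\ge\frac18>v(r_0,t)$ for $t_0\le t<T$. By (Z1), $\tilde w-w$ has at most $k$ zeros in $[0,r_0]$ for all these $t$.

However, $\tilde z/\tilde a\to e_\ell$ locally uniformly in $y>0$, and $\tilde a\ge e^{-\ell s}$ for large $s$. So $(\tilde z-z)/\tilde a\to e_\ell$ as well. For $t$ near $T$, the function $\tilde w-w$ therefore has at least $\ell>k$ zeros in $(0,r_0)$. This is a contradiction.
\end{proof}

Propositions \ref{conv} and \ref{nofast} give \eqref{tame}. This completes the proof of Theorems \ref{main}(i) and \ref{shape}.\qed

\appendix
\section{A local regularity lemma}
\begin{lem}\label{reg}
For each $C_0\ge 1$ there are $\kappa\in(0,1)$ and $\Theta>0$ with the following property. Let $t_1=t_0+\Theta R^2$. Suppose that
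\[
v\le C_0\text{ on }(0,R]\times[t_0,t_1],\qquad v\le1\text{ on }[\kappa R,R]\times[t_0,t_1].
\]
Then $v(\cdot,t_1)\le1$ on $(0,R]$, and $w(0,t_1)\le3R^{-2}$.
\end{lem}
\begin{proof}
We claim that there are $M>2$ and $\Theta_0>0$ with the following property. If $v\le C_0$ on $(0,M]$ and $v\le1$ on $[1,M]$ for $0\le t\le t'$, then $v\le1$ on $[\frac12,M]$ for $\Theta_0\le t\le t'$.

Fix $r_0<\frac12$ with $C_0r_0^8\le2^{-10}$. Let $d\le8$ be a smooth function with $d=-C_0$ on $[r_0,1]$ and $d=8$ on $[2,\infty)$. Since $m_r\ge0$, \eqref{wm} gives
\[
m_t\le m_{rr}-\frac{d(r)}rm_r\quad\text{on }[r_0,M].
\]
The function $g(r)=\int_{r_0}^r\exp\bigl(\int_1^\sigma d(\rho)\rho^{-1}d\rho\bigr)d\sigma$ is a steady solution of the corresponding linear equation, and it grows like $r^9$. Choose $M$ with $M^8g(1)/g(M)\le2^{-10}$. The steady solution $\overline m=2^{-10}+M^8g/g(M)$ dominates $m$ at $r_0$ and at $M$, and $m\le C_0M^8$ at $t=0$. Solutions of the linear Dirichlet problem decay exponentially. So $m\le\overline m+2^{-10}$ for $t\ge\Theta_0$, with $\Theta_0$ depending only on $C_0$. Then $m(1,t)\le2^{-8}$, which gives $v\le1$ on $[\frac12,1]$ and proves the claim.

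Set $\kappa=1/M$ and apply the claim successively at the scales $2^{-j}\kappa R$, $j\ge0$. We obtain $v\le1$ on $(0,R]$ for $t_2\le t\le t_1$, where $t_2=t_0+\frac43\Theta_0\kappa^2R^2$.

The function $\overline w=\frac32\bigl(r^2+4(t-t_2)\bigr)^{-1}$ satisfies
\[
\overline w_t-\overline w_{rr}-\frac{11}r\overline w_r-(10\overline w+r\overline w_r)\overline w=\frac{30(t-t_2)}{(r^2+4(t-t_2))^3}\ge0.
\]
It dominates $w$ on $(0,R]$ at $t=t_2$, and at $r=R$ for $t_2\le t\le t_2+R^2/8$. Comparison gives $w(0,t_2+R^2/8)\le3R^{-2}$. The lemma follows with $\Theta=\frac43\Theta_0\kappa^2+\frac18$.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{An} S. Angenent, The zero set of a solution of a parabolic equation, J. Reine Angew. Math. 390 (1988), 79--96.
\bibitem{BZ} P. Biler and J. Zienkiewicz, Blowing up radial solutions in the minimal Keller--Segel model of chemotaxis, J. Evol. Equ. 19 (2019).
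\bibitem{CS} L. D. Chabi and Ph. Souplet, Sharp macroscopic blow-up behavior for the parabolic-elliptic Keller--Segel system in dimensions $n\ge3$, arXiv:2601.14469.
\bibitem{CP} X.-Y. Chen and P. Pol\'a\v cik, Asymptotic periodicity of positive solutions of reaction diffusion equations on a ball, J. Reine Angew. Math. 472 (1996), 17--51.
\bibitem{CGMN22} C. Collot, T.-E. Ghoul, N. Masmoudi and V. T. Nguyen, Refined description and stability for singular solutions of the 2D Keller--Segel system, Comm. Pure Appl. Math. 75 (2022).
\bibitem{CGMN23} C. Collot, T.-E. Ghoul, N. Masmoudi and V. T. Nguyen, Collapsing-ring blowup solutions for the Keller--Segel system in three dimensions and higher, J. Funct. Anal. 285 (2023).
\bibitem{DM} Y. Du and H. Matano, Convergence and sharp thresholds for propagation in nonlinear diffusion problems, J. Eur. Math. Soc. 12 (2010), 279--312.
\bibitem{FK} S. Filippas and R. V. Kohn, Refined asymptotics for the blowup of $u_t-\Delta u=u^p$, Comm. Pure Appl. Math. 45 (1992), 821--869.
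\bibitem{GK} V. A. Galaktionov and J. R. King, Stabilization to a singular steady state for the Frank-Kamenetskii equation in a critical dimension, Proc. Roy. Soc. Edinburgh Sect. A 135 (2005).
\bibitem{GMS} Y. Giga, N. Mizoguchi and T. Senba, Asymptotic behavior of type I blowup solutions to a parabolic-elliptic system of drift-diffusion type, Arch. Ration. Mech. Anal. 201 (2011), 549--573.
\bibitem{HV} M. A. Herrero and J. J. L. Vel\'azquez, Explosion de solutions d'\'equations paraboliques semilin\'eaires supercritiques, C. R. Acad. Sci. Paris S\'er. I 319 (1994), 141--145.
\bibitem{HQSW} T. Y. Hou, X. Qin, P. Song and Z. Wang, On the stability of type II blowup for the Keller--Segel system in high dimensions, arXiv:2609.16467.
\bibitem{Ku} K. Kumagai, Grow-up rates of inhomogeneous semilinear heat equations in the critical dimension, arXiv preprint, August 2026.
\bibitem{Ma} H. Matano, Blow-up in nonlinear heat equations with supercritical power nonlinearity, Contemp. Math. 446 (2007).
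\bibitem{Mi} N. Mizoguchi, Rate of type II blowup for a semilinear heat equation, Math. Ann. 339 (2007), 839--877.
\bibitem{MS07} N. Mizoguchi and T. Senba, Type-II blowup of solutions to an elliptic-parabolic system, Adv. Math. Sci. Appl. 17 (2007), 505--545.
\bibitem{MS11} N. Mizoguchi and T. Senba, A sufficient condition for type I blowup in a parabolic-elliptic system, J. Differential Equations 250 (2011), 182--203.
\bibitem{QS} P. Quittner and Ph. Souplet, Superlinear Parabolic Problems, 2nd ed., Birkh\"auser, 2019.
\bibitem{Se} Y. Seki, Type II blow-up mechanisms in a semilinear heat equation with critical Joseph--Lundgren exponent, J. Funct. Anal. 275 (2018), 3380--3456.
\end{thebibliography}}
\end{document}
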